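\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathcal{H}}
\def\E{\mathcal{E}}
\def\Id{\mathrm{Id}}
\let\O=\Omega
\let\e=\varepsilon
\let\vp=\varphi
\def\step#1{\smallskip{\em Step #1.\,}}

\title[The hair-trigger effect in arbitrary domains]
{A sharp criterion for the hair-trigger effect in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study monostable reaction-diffusion equations under the no-flux condition in a domain of $\R^d$ with no regularity at all. We give an integral condition on the reaction term $f$ which forces every nontrivial solution to converge to $1$. It covers the Fisher-KPP case, which answers a question of Rossi, and degenerate terms up to and including the Fujita exponent. If $d\geq2$ and $f(s)/s$ is monotone near $0$, the condition is necessary and sufficient for the property to hold in all domains and for all uniformly elliptic diffusions. For regularly behaved $f$ it reduces to the classical condition for the whole space, but in general it is strictly stronger.
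\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{RD}
\partial_t u=\Delta u+f(u),\quad t>0,\ x\in\R^d,
\end{equation}
with $f$ positive between its zeros $0$ and $1$. The \emph{hair-trigger effect} is the property that every nontrivial solution with values in $[0,1]$ converges to $1$: however small a population is at first, it ends up occupying the habitat. Aronson and Weinberger \cite{AW} proved it when $\liminf_{s\to0^+}s^{-1-2/d}f(s)>0$, where $1+2/d$ is the exponent of Fujita \cite{Fujita}. This includes the Fisher-KPP case $f'(0)>0$. Kobayashi, Sirao and Tanaka \cite{KST} showed that, under some structural hypotheses on $f$, the exact threshold is
\begin{equation}\label{KST}
\int_0^1\frac{f(s)}{s^{2+2/d}}\,ds=+\infty.
\end{equation}

A habitat with impenetrable obstacles is described by the problem
\begin{equation}\label{P}
\begin{cases}
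\partial_t u=\nabla\cdot(A(x)\nabla u)+f(u), & t>0,\ x\in\O,\\
n\cdot A(x)\nabla u=0, & t>0,\ x\in\partial\O,
\end{cases}
\end{equation}
where $n$ is the outer normal. Berestycki, Hamel and Nadirashvili \cite{BHN} treated the case $f'(0)>0$ in uniformly smooth domains subject to two geometric restrictions. Rossi removed these restrictions by means of generalised principal eigenvalues.

\begin{theorem}[{\cite{Rossi}}]\label{thm:Rossi}
Let $A$ be bounded, uniformly elliptic and locally $C^{1,\alpha}$, let $\partial\O$ be uniformly $C^2$ and locally $C^d$ ($C^{2,\alpha}$ if $d=2$), and let $f'(0)>f(0)=0$. Then $\inf_{x\in\O}\liminf_{t\to+\infty}u(t,x)>0$ for every nontrivial nonnegative solution of \eqref{P}.
\end{theorem}

The proof uses a Harnack inequality with constants that are uniform along $\partial\O$, and it is asked in \cite{Rossi} whether uniform smoothness can be dispensed with. The proof also rests on linearisation at $0$, so it says nothing when $f'(0)=0$. We address the question behind both limitations: \emph{for which $f$ does the hair-trigger effect hold in every domain?}

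Two recent lines of work are close to ours. Rossi and Tough \cite{RT} prove uniqueness of steady states, and convergence to them, for Dirichlet problems in nonsmooth domains. They assume a concavity-type condition on $f$ and a bound on the dimension, and they remark that their arguments extend to Neumann conditions on locally $C^1$ boundaries. The second line concerns the Fujita problem under volume hypotheses only, see e.g.\ \cite{MMP}. Qin and Sun \cite{QS} show that, on a complete manifold with volume function $V$, the inequality $\partial_tu\geq\Delta u+u^p$ has no nontrivial nonnegative global solution if $\int^\infty rV(r)^{1-p}dr=\infty$. The analogue for graphs is due to Gu, Hao, Huang and Sun \cite{GHHS}. These are nonexistence theorems for pure powers. Here $f$ has no homogeneity and vanishes at $1$, so that global solutions do exist and the point is to prove their convergence.

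One might expect the answer to be \eqref{KST}, because removing a part of $\R^d$ leaves less room for the population to be diluted. We show that this is true if $f$ behaves regularly at $0$, and false in general. The correct condition involves the time that the ODE $u'=f(u)$ takes to leave a neighbourhood of $0$.

\section{Main results}

Throughout, $\O\subset\R^d$ is any connected open set. The matrix field $A$ is measurable and symmetric, it satisfies $A\leq\Lambda\,\Id$ for some constant $\Lambda$, and it is uniformly elliptic on each compact subset of $\O$. Unless otherwise stated,
\begin{equation}\label{f}
f\text{ is Lipschitz on }[0,1],\qquad f(0)=f(1)=0,\qquad f>0\text{ in }(0,1).
\end{equation}
We write $|\xi|_A^2=\xi\cdot A\xi$. The letters $C,c$ denote positive constants that may change from line to line.

The boundary condition is understood in the variational sense. For an open set $D\subset\O$, let
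$$\H(D):=\{v\in L^2(D)\cap H^1_{loc}(D)\ :\ |\nabla v|_A\in L^2(D)\}.$$
A \emph{supersolution in $D$} is a function $u:[0,\infty)\times D\to[0,1]$ such that $\zeta u\in L^2(0,T;\H(D))\cap H^1(0,T;\H(D)^*)$ for all $T>0$ and $\zeta\in C_c^\infty(\R^d)$, and
$$\langle\partial_tu,\vp\rangle+\int_D\nabla\vp\cdot A\nabla u\geq\int_Df(u)\vp\quad\text{for a.e. }t,$$
for every nonnegative $\vp\in\H(D)$ with bounded support. The support may reach $\partial D$. Subsolutions and solutions are defined accordingly, with $D=\O$ by default.

Each measurable datum $0\leq u_0\leq1$ gives rise to a unique solution, which is continuous in $(0,\infty)\times\O$. We say that \emph{the hair-trigger effect holds} if $u(t,\cdot)\to1$ locally uniformly in $\O$ as $t\to+\infty$, whenever $u_0$ is not a.e.\ zero.

\subsection{A criterion valid in all domains}

Set $\underline f(s):=\min_{[s,1/2]}f$ for $0<s\leq1/2$. If $f$ is nondecreasing near $0$, then $\underline f=f$ near $0$. Define
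$$\tau(s):=1+\int_{\min\{s,1/2\}}^{1/2}\frac{d\sigma}{\underline f(\sigma)},\qquad s>0.$$
For $\nu>0$ we consider the conditions
\begin{equation}\label{V}\tag{V$_\nu$}
|\O\cap B_r|\leq Cr^\nu\quad\text{for all }r\geq1,
\end{equation}
\begin{equation}\label{C}\tag{C$_\nu$}
\int_0^1\frac{ds}{s^{1+2/\nu}\,\tau(s)}=+\infty.
\end{equation}

\begin{theorem}\label{thm:main}
If \eqref{V} and \eqref{C} hold for some $\nu>0$, then the hair-trigger effect holds for \eqref{P}. In particular, under {\rm(C$_d$)} it holds in every domain of $\R^d$.

The convergence is also uniform near every boundary point around which $\partial\O$ is Lipschitz and $A$ is uniformly elliptic.
\end{theorem}

If $f'(0)>0$ then $\tau(s)=O(|\log s|)$, so \eqref{C} holds for all $\nu$. If $f(s)\sim s^p|\log s|^{-q}$ with $p>1$, then \eqref{C} holds exactly when $p<1+2/\nu$, or $p=1+2/\nu$ and $q\leq1$. Thus the theorem of \cite{AW} is true in every domain, and we obtain the following answer to the question of \cite{Rossi}.

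\begin{corollary}\label{cor:Rossi}
Instead of \eqref{f}, let $f$ be locally Lipschitz on $[0,\infty)$ and positive on some interval $(0,\theta)$, with $f(0)=0$ and $\liminf_{s\to0^+}s^{-1-2/d}f(s)>0$. Let $u\geq0$ be a global weak solution of \eqref{P}, bounded on bounded sets, with a nontrivial initial datum. Then
$$\inf_{x\in\O}\Big(\liminf_{t\to+\infty}u(t,x)\Big)\geq\theta.$$
\end{corollary}

\subsection{Optimality}

The next result applies when $f(s)/s$ is monotone near $0$, for instance when $f$ is convex or concave there.

\begin{theorem}\label{thm:sharp}
Let $d\geq2$ and $0<\nu\leq d$. Assume that $f(s)/s$ is monotone near $0$ and that \eqref{C} fails. Then for every $\e>0$ there are a domain $\O\subset\R^d$ satisfying \eqref{V}, a field $A\in C^\infty(\O)$ with $|A-\Id|\leq\e$, and a nontrivial solution of \eqref{P} that tends to $0$ uniformly as $t\to+\infty$.
\end{theorem}

For such $f$ and $d\geq2$, therefore, \emph{the hair-trigger effect holds for all domains and all bounded, uniformly elliptic $A$ if and only if {\rm(C$_d$)} holds.}

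\subsection{Comparison with the whole space}

If $f$ is superlinear in a regular way, no domain is worse than $\R^d$.

\begin{corollary}\label{cor:KST}
Let $d\geq1$, and let $f(s)/s^{1+\alpha}$ be nondecreasing near $0$ for some $\alpha>0$. The following are equivalent:
\begin{enumerate}
\item[$(i)$] the hair-trigger effect holds for \eqref{P} for all $\O$ and $A$;
\item[$(ii)$] it holds for \eqref{RD};
\item[$(iii)$] condition \eqref{KST} holds.
\end{enumerate}
\end{corollary}

This fails for $\alpha=0$: obstacles can destroy the hair-trigger effect.

\begin{proposition}\label{pro:ce}
Let $d=2$. There is an $f$ satisfying \eqref{f}, with $f(s)/s$ nondecreasing near $0$, for which the hair-trigger effect holds in $\R^2$ for every bounded, uniformly elliptic $A$, although {\rm(C$_2$)} fails.
\end{proposition}

\begin{remark}
The domain in Theorem \ref{thm:sharp} has cracks, and $A$ is arbitrarily close to the identity but not equal to it. For the Laplacian itself we prove the necessity of (C$_d$) only in the setting of Corollary \ref{cor:KST}. We do not claim that (C$_d$) is necessary when $f(s)/s$ is not monotone near $0$.
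\end{remark}

\section{Basic properties of supersolutions}

We begin with the comparison principle, which needs no regularity of $\O$.

\begin{lemma}\label{lem:cp}
If a subsolution $\underline u$ and a supersolution $\overline u$ satisfy $\underline u\leq\overline u$ at $t=0$, then they do so for all $t>0$.
\end{lemma}

\begin{proof}
Let $z:=(\underline u-\overline u)_+$ and $\omega:=\zeta(x/n)e^{-|x|}$, where $\zeta$ is a cutoff equal to $1$ near the origin. Test both inequalities with $\omega^2z$. If $L$ is the Lipschitz constant of $f$, we get
$$\frac12\frac d{dt}\int_\O\omega^2z^2\leq\int_\O\big(L\omega^2+|\nabla\omega|_A^2\big)z^2.$$
Integrate in time, let $n\to\infty$ and apply Gronwall's lemma to $\int e^{-2|x|}z^2$.
\end{proof}

This gives uniqueness. For $u_0\in L^2(\O)$, the standard variational theory provides a solution with $u(t,\cdot)\in L^2(\O)$ for all $t$. Other data are reached by monotone approximation.

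The next proposition is the core of the paper. It says that, under \eqref{C}, the principal eigenvalues of the superlevel sets of a supersolution cannot stay bounded away from zero.

\begin{proposition}\label{pro:key}
Assume \eqref{V} and \eqref{C}. Let $u$ be a supersolution in an open set $D\subset\O$, with $u_0:=u(0,\cdot)$ not a.e.\ zero. Then there are no constants $a\in(0,1)$ and $K>0$ such that, for a.e.\ $t>0$,
\begin{equation}\label{Poinc}
\int_D\phi^2\leq K\int_D|\nabla\phi|_A^2\quad\text{for all $\phi\in\H(D)$ vanishing a.e.\ on }\{u(t,\cdot)\leq a\}.
\end{equation}
\end{proposition}

As in \cite{QS}, we bound the mass produced up to scale $r$ by the mass produced where a cutoff varies, and then integrate a negative power of it. The H\"older inequalities used there for pure powers are replaced by an estimate of the energy on each level of $u$, which is where $\tau$ comes from. Hypothesis \eqref{Poinc} controls the region where $u$ is close to $1$.

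\begin{proof}
Suppose that \eqref{Poinc} holds. Double integrals are over $(0,\infty)\times D$, or over the indicated subset. For $r\geq1$ let
$$W=W_r(t,x):=\exp\Big(-\Big(\frac{|x|}r-1\Big)_+-\Big(\frac t{r^2}-1\Big)_+\Big),\qquad
\Gamma:=\{|x|>r\}\cup\{t>r^2\}.$$
We have
\begin{equation}\label{W}
|\partial_tW|\leq\frac{W\mathbf 1_\Gamma}{r^2},\qquad
|\nabla W|_A\leq\frac{\sqrt\Lambda\,W\mathbf 1_\Gamma}{r},\qquad
r\partial_rW\geq W\mathbf 1_\Gamma,
\end{equation}
and $\iint W\leq Cr^{\nu+2}$ by \eqref{V}. Define
\begin{gather*}
M(r):=\int_DW(0,\cdot)u_0+\iint Wf(u),\qquad P(r):=\iint_\Gamma Wf(u),\\
I(r):=\iint_\Gamma W\Big(\frac u{r^2}+\frac{\sqrt\Lambda}r|\nabla u|_A\Big).
\end{gather*}
The function $M$ is positive, nondecreasing and locally Lipschitz, and
\begin{equation}\label{M}
M(r)\leq Cr^{\nu+2},\qquad P(r)\leq rM'(r)\quad\text{for a.e. }r.
\end{equation}

\step1 \emph{Energy on the levels of $u$.}
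Let $\vartheta:[0,1]\to[0,1]$ be Lipschitz and nonincreasing, and let $\Theta(s):=\int_0^s\vartheta$, so that $0\leq\Theta(s)\leq s$. Let $Z\geq0$ be Lipschitz with compact support in $\R^{1+d}$. Testing with $Z\vartheta(u)$ and using the chain rule in time, we find
\begin{multline}\label{test}
\int_DZ(0,\cdot)\Theta(u_0)+\iint Z\Big(\vartheta(u)f(u)+|\vartheta'(u)|\,|\nabla u|_A^2\Big)\\
\leq\iint\Big(|\partial_tZ|\,u+|\nabla Z|_A|\nabla u|_A\Big).
\end{multline}
Take $Z=W\zeta(t/n,x/n)^2$, with $\zeta$ a cutoff equal to $1$ near the origin. The choice $\vartheta(s)=1-s$ and Young's inequality bound $\iint Z|\nabla u|_A^2$ independently of $n$. Hence $\iint W|\nabla u|_A^2$ and $I$ are finite.

We can now let $n\to\infty$ in \eqref{test} for any $\vartheta$. By \eqref{W}, the limit of the right-hand side is at most $I$. The choices $\vartheta\equiv1$ and $\vartheta(s)=\int_s^1\beta\big/\int_0^1\beta$ yield
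\begin{equation}\label{levels}
M\leq I,\qquad\iint W\beta(u)|\nabla u|_A^2\leq I\int_0^1\beta,
\end{equation}
for every bounded, piecewise continuous $\beta\geq0$.

\step2 \emph{A differential inequality for $M$.}
Let $b:=(1+a)/2$ and $\sigma>0$. We estimate the contributions to $I$ of three sets that cover $\Gamma$. The constants do not depend on $r$ or $\sigma$.

On $\{u\leq\sigma\}$ we use the Cauchy--Schwarz inequality and \eqref{levels} with $\beta=\mathbf 1_{[0,\sigma]}$. The contribution is at most
$$C\sigma r^\nu+C(r^\nu\sigma I)^{1/2}\leq\tfrac14I+C\sigma r^\nu.$$

Next consider $\{\sigma<u\leq b\}$. If $\sigma<s\leq1/2$, then
$$\tau(\sigma/2)\geq\int_{s/2}^s\frac1{\underline f}\geq\frac s{2f(s)}.$$
Since $f$ is bounded away from $0$ on $[1/2,b]$, it follows that $s\leq C\tau(\sigma/2)f(s)$ for all $s\in(\sigma,b]$. Moreover $\beta:=\mathbf 1_{(\sigma,b]}/f$ satisfies $\int_0^1\beta\leq C\tau(\sigma/2)$. Write $|\nabla u|_A=f(u)^{1/2}\cdot\beta(u)^{1/2}|\nabla u|_A$ and use \eqref{levels}. The contribution is at most
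$$C\frac{\tau(\sigma/2)}{r^2}P+\frac Cr\big(P\,\tau(\sigma/2)\,I\big)^{1/2}\leq\tfrac14I+C\frac{\tau(\sigma/2)}{r^2}P.$$

For the set $\{u>b\}$ we apply \eqref{Poinc} to $\phi=\sqrt W(u-a)_+$, which lies in $\H(D)$ for a.e.\ $t$:
$$\int_DW(u-a)_+^2\leq2K\int_DW|\nabla u|_A^2+\frac{K\Lambda}{2r^2}\int_DW(u-a)_+^2.$$
If $r^2\geq K\Lambda$, the last term is absorbed. Integrating in time and using \eqref{levels} with $\beta\equiv1$, we get $\iint_{\{u>b\}}W\leq CI$. By the Cauchy--Schwarz inequality, the contribution of this set is at most $C(r^{-2}+r^{-1})I$. This is at most $I/4$ for $r$ larger than some $r_0$.

Adding up gives $I\leq C\sigma r^\nu+C\tau(\sigma/2)P/r^2$. Set $s=\sigma/2$. By \eqref{M} and \eqref{levels}, there is $C_1$ such that, for a.e.\ $r>r_0$,
\begin{equation}\label{ODI}
M(r)\leq C_1\Big(sr^\nu+\frac{\tau(s)}rM'(r)\Big)\quad\text{for all }s>0.
\end{equation}

\step3 \emph{Conclusion.}
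Let $\rho(r):=r\,(2C_1/M(r))^{1/\nu}$. The choice $s=\rho^{-\nu}$ in \eqref{ODI} gives
\begin{equation}\label{logM}
\frac r{\tau(\rho^{-\nu})}\leq2C_1\frac{M'}M.
\end{equation}
Let $G(\rho):=\int_0^\rho\varrho\,\tau(\varrho^{-\nu})^{-1}d\varrho$. Condition \eqref{C} means that $G(+\infty)=+\infty$. Since $M$ is nondecreasing, $\rho'\leq\rho/r$, and therefore
$$\frac d{dr}G(\rho(r))\leq\frac{\rho^2}{r^2}\cdot\frac r{\tau(\rho^{-\nu})}\leq C\,\frac{M'}{M^{1+2/\nu}}.$$
The right-hand side is integrable on $(r_0,\infty)$. Thus $G(\rho)$ is bounded, hence so are $\rho$ and $\tau(\rho^{-\nu})$. Now \eqref{logM} gives $M'/M\geq cr$, which contradicts the polynomial bound in \eqref{M}.
\end{proof}

\section{The hair-trigger effect}

We use Proposition \ref{pro:key} twice: first to place a stationary subsolution under $u$, then to identify the steady state that it generates. Extend $f$ by zero outside $[0,1]$, and set
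$$F(s):=\int_0^sf,\qquad\E(\psi):=\int_\O\Big(\frac12|\nabla\psi|_A^2-F(\psi)\Big),\quad\psi\in\H(\O).$$

\begin{lemma}\label{lem:sub}
Let $u$ be a solution. Suppose that $0\leq\psi_0\leq u(t_0,\cdot)$ and $\E(\psi_0)<0$ for some $t_0\geq0$ and $\psi_0\in\H(\O)$. Then there is a solution $v\leq u(t_0+\cdot,\cdot)$ which is nondecreasing in time and converges to a steady state $U\not\equiv0$.
\end{lemma}

\begin{proof}
We minimise $\E$ over $\{\psi\in\H(\O):0\leq\psi\leq\psi_0\}$. On this set $0\leq F(\psi)\leq C\psi_0^2\in L^1(\O)$, so a minimising sequence is bounded in $\H(\O)$. A subsequence converges weakly in $\H(\O)$, and a.e.\ by Rellich's theorem on compact subsets. By lower semicontinuity and dominated convergence the limit $\psi$ is a minimiser. It is nonzero because $\E(\psi)<0$.

For $0\leq\vp\in\H(\O)$ and $\delta>0$ we have
$$\E(\psi-\delta\vp)\geq\E\big((\psi-\delta\vp)_+\big)\geq\E(\psi).$$
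Letting $\delta\to0$ shows that $\psi$ is a stationary subsolution. Let $v$ be the solution with datum $\psi$. By Lemma \ref{lem:cp} it lies between $\psi$ and $u(t_0+\cdot,\cdot)$, and it is nondecreasing in time. Call $U$ its limit.

Testing with $\zeta^2v$, where $\zeta\in C_c^\infty(\R^d)$, bounds $\int_n^{n+1}\!\int_\O\zeta^2|\nabla v|_A^2$ uniformly in $n$. We can thus integrate the equation over $(n,n+1)$ and let $n\to\infty$. This shows that $U$ is a steady state.
\end{proof}

\begin{proposition}\label{pro:Liouville}
Under \eqref{V} and \eqref{C}, the only steady states with values in $[0,1]$ are $0$ and $1$.
\end{proposition}

\begin{proof}
A steady state $U$ is continuous in $\O$, by De Giorgi's theorem. Suppose that $0<U(x_0)<a<1$ for some $x_0$ and $a$, and consider the open set $D:=\{U<a\}$. We claim that $U$ is a supersolution in $D$.

Let $0\leq\vp\in\H(D)$ have bounded support. By truncation we may assume that it is bounded. Let $\chi_\delta(s):=\min\{1,(a-\delta-s)_+/\delta\}$. The function $\vp\chi_\delta(U)$, extended by zero, vanishes near every point of $\O\setminus D$, so it belongs to $\H(\O)$. We use it as a test function. As $\chi_\delta'\leq0$, we obtain
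$$\int_D\chi_\delta(U)\,\nabla\vp\cdot A\nabla U\geq\int_D\chi_\delta(U)f(U)\vp.$$
Letting $\delta\to0$ proves the claim.

Since $U<a$ in $D$, property \eqref{Poinc} holds trivially there, and this contradicts Proposition \ref{pro:key}. Hence $U$ takes only the values $0$ and $1$. It is constant because $\O$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{pro:key} with $D=\O$, $a=1/2$ and $K=2/F(1/2)$. It provides a time $t_0$ and a function $\phi\in\H(\O)$, vanishing a.e.\ on $\{u(t_0,\cdot)\leq1/2\}$, such that
\begin{equation}\label{bad}
\int_\O\phi^2>\frac2{F(1/2)}\int_\O|\nabla\phi|_A^2.
\end{equation}
Replacing $\phi$ by $|\phi|$, we assume that $\phi\geq0$. We use the dyadic truncations of Maz'ya \cite{Mazya}:
$$\phi_k:=\tfrac12\min\big\{1,(2^{-k}\phi-1)_+\big\},\qquad k\in\Z.$$
They belong to $\H(\O)$ and satisfy $0\leq\phi_k\leq u(t_0,\cdot)$. If $\E(\phi_k)\geq0$, then
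$$F(1/2)\,\big|\{\phi\geq2^{k+1}\}\big|\leq\frac{4^{-k}}8\int_{\{2^k<\phi<2^{k+1}\}}|\nabla\phi|_A^2.$$
This cannot hold for all $k$, because $\int\phi^2\leq\sum_k4^{k+2}|\{\phi\geq2^{k+1}\}|$ would then contradict \eqref{bad}. So $\E(\phi_k)<0$ for some $k$.

By Lemma \ref{lem:sub} and Proposition \ref{pro:Liouville}, the function $u(t_0+\cdot,\cdot)$ lies above a solution $v$ that increases to $1$. The De Giorgi--Nash estimates \cite{LSU} make the family $v(t,\cdot)$, $t\geq1$, equicontinuous on compact subsets of $\O$. The convergence is therefore locally uniform. Near a boundary point as in the statement, the same estimates apply after flattening the boundary and reflecting evenly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Rossi}]
Fix $\theta'\in(0,\theta)$. For $c$ small, the function $f_1(s):=cs^{1+2/d}(1-s)$ satisfies $f_1(s)\leq f(\theta's)/\theta'$ on $[0,1]$, and it fulfils (C$_d$). Let $v$ solve the problem with reaction term $f_1$ and datum $\min\{u_0/\theta',1\}$. The proof of Lemma \ref{lem:cp} involves the reaction terms only on the set $\{u/\theta'<v\}$, where $u/\theta'<1$. It therefore gives $u/\theta'\geq v$. Since $v\to1$ by Theorem \ref{thm:main}, we conclude by letting $\theta'\to\theta$.
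\end{proof}

\section{Domains in which the hair-trigger effect fails}

This section proves Theorem \ref{thm:sharp}. If $f(s)/s$ is nonincreasing near $0$, then $f(s)\geq cs$ there and \eqref{C} holds. So we may assume that $f(s)/s$ is nondecreasing on $(0,s_1]$ for some $s_1\leq1/2$. We set
$$g(s):=\frac{f(\min\{s,s_1\})}{\min\{s,s_1\}},\qquad s>0,$$
which is a nondecreasing function.

We first build a channel whose volume doubles over prescribed lengths $\ell_k$. Long stretches of exponential widening dilute the population faster than Euclidean diffusion does, while the volume growth remains polynomial. A similar mechanism underlies the fast random walks of Barlow and Perkins \cite{BP}. We then pack thin copies of the channel into $\R^d$.

\subsection{The one-dimensional model}

Let $w_k:=1/g(2^{-k})$, $S_n:=\sum_{k=0}^nw_k$ and $R_n:=2^{n/\nu}$. The sequence $(w_k)$ is nondecreasing.

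\begin{lemma}\label{lem:lengths}
There is a nondecreasing positive sequence $(\ell_k)_{k\geq0}$ such that
$$\sum_{k=0}^n\ell_k\geq R_n\quad\text{for all }n,\qquad\sum_{k=0}^\infty\frac{\ell_k^2}{w_k}<+\infty.$$
\end{lemma}

\begin{proof}
Near $0$ we have $\underline f(s)=sg(s)$, whence $\tau(2^{-n})\leq CS_n$. Splitting the integral in \eqref{C} into dyadic intervals, we see that its convergence implies $\sum_nR_n^2/S_n<\infty$. In particular $R_n/S_n\to0$, and we can define
$$b_k:=\max_{n\geq k}\frac{R_n}{S_n},\qquad\tilde\ell_k:=b_kw_k.$$
The sequence $(b_k)$ is nonincreasing, so $\sum_{k\leq n}\tilde\ell_k\geq b_nS_n\geq R_n$. Moreover
$$\sum_k\frac{\tilde\ell_k^2}{w_k}\leq\sum_kw_k\sum_{n\geq k}\frac{R_n^2}{S_n^2}=\sum_n\frac{R_n^2}{S_n}<+\infty.$$
It remains to show that $\tilde\ell_k\leq C\tilde\ell_n$ for $k<n$, since $\ell_n:=\max_{k\leq n}\tilde\ell_k$ then has the required properties.

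Call $p$ a \emph{drop} if $b_p>b_{p+1}$. If $p$ is not a drop, then $\tilde\ell_p\leq\tilde\ell_{p+1}$. If it is, then $b_p=R_p/S_p>R_{p+1}/S_{p+1}$. This gives $\tilde\ell_p\leq R_p$ and $w_{p+1}\geq(1-2^{-1/\nu})S_{p+1}$, whence $\tilde\ell_{p+1}\geq(1-2^{-1/\nu})R_{p+1}$.

If $[k,n)$ contains no drop, then $\tilde\ell_k\leq\tilde\ell_n$. Otherwise let $p\leq q$ be its first and last drops. Then $\tilde\ell_k\leq\tilde\ell_p\leq R_p\leq R_{q+1}\leq C\tilde\ell_{q+1}\leq C\tilde\ell_n$.
\end{proof}

Choose a smooth nondecreasing function $\ell$ on $[0,\infty)$ with $\ell(\mu)=\ell_0\mu$ for $\mu\leq1/2$ and $\ell(2^k)=\ell_k$ for $k\geq0$. Let $X\mapsto m(X)$ be the inverse of the function $\mu\mapsto\int_0^\mu\ell(\mu')\,d\mu'/\mu'$. It is smooth on $[0,\infty)$, with $m'>0$. The integral at $\mu=2^{n+1}$ is at least $R_n\log2$, and therefore
\begin{equation}\label{mgrowth}
m(X)\leq C(1+X)^\nu.
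\end{equation}
Write $dm=m'(X)\,dX$. Let $h$ be the solution in $L^2(dm)$ of
\begin{equation}\label{1D}
m'\,\partial_th=\partial_X(m'\,\partial_Xh)\quad\text{for }X>0,\qquad\partial_Xh(t,0)=0,
\end{equation}
with $h(0,\cdot)=2\cdot\mathbf 1_{\{m<1/2\}}$. It satisfies $0\leq h\leq2$ and $\int h\,dm\leq1$. It is also nonincreasing in $X$. To see this, approximate by problems on $(0,L)$ with a Dirichlet condition at $L$ and smooth nonincreasing data, and apply the maximum principle to the flux $m'\partial_Xh$.

\begin{lemma}\label{lem:decay}
There are $C_2\geq1$ and a continuous function $H:[0,\infty)\to(0,1/4]$, tending to $0$, such that $h(t,\cdot)\leq8C_2H(t)$ and $\int_0^\infty g(H(t))\,dt<+\infty$.
\end{lemma}

\begin{proof}
We use Nash's method in its Faber--Krahn form \cite{Grig}. Let $y(t):=\int h^2dm$, so that $y(0)=2$. The monotonicity of $h$ gives $h\leq1/m$. Hence $\phi:=(h-y/4)_+$ is supported in $\{m\leq4/y\}$. Since $m\,\frac d{dm}=\ell(m)\,\partial_X$, Hardy's inequality yields
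$$\int\phi^2dm\leq4\int m^2\Big(\frac{d\phi}{dm}\Big)^2dm\leq4\,\ell(4/y)^2\int(\partial_Xh)^2dm.$$
On the other hand $h^2\leq\phi^2+yh/2$, so $y/2\leq\int\phi^2dm$. As $y'=-2\int(\partial_Xh)^2dm$, we find
$$y'\leq-\frac y{4\,\ell(4/y)^2}.$$
Thus $y$ decreases to $0$. With the change of variable $\mu=4/y$,
$$\int_0^\infty g\Big(\frac{y(t)}8\Big)dt\leq4\int_2^\infty g\Big(\frac1{2\mu}\Big)\ell(\mu)^2\,\frac{d\mu}\mu\leq4\sum_{k\geq1}\frac{\ell_{k+1}^2}{w_{k+1}}<+\infty.$$

The symmetry of the semigroup gives $2\int_{\{m<1/2\}}h(t,\cdot)\,dm=y(t/2)$. On $\{m<1/2\}$ the weight $m'$ is constant, so the even extension of $h$ solves the heat equation there. The local $L^1$--$L^\infty$ estimate then shows that, for $t\geq1$,
$$\sup h(t,\cdot)=h(t,0)\leq C_2\,y\big((t-1)/2\big).$$
We take $H(t):=y\big((t-1)_+/2\big)/8$.
\end{proof}

\subsection{Embedding the model in $\R^d$}

The bound \eqref{mgrowth} leaves enough room on average, but the cross-section $m'(X)$ may be much larger than $X^{d-1}$. We therefore divide the channel into thin strands and stretch them by slightly different factors, so that their widest parts do not lie side by side.

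\begin{lemma}\label{lem:embed}
For every $\e>0$ there are a domain $\O\subset\R^d$ satisfying \eqref{V}, a smooth field $A$ with $|A-\Id|\leq\e$, and a smooth function $X:\O\to(0,\infty)$ with the following properties. The function $X$ takes all positive values, and $h(t,X(x))$ is a weak solution of \eqref{P} with $f$ replaced by $0$.
\end{lemma}

\begin{proof}
\step1 \emph{Averaging.}
Fix $\chi\in C^\infty(\R)$ with $0<\chi\leq1$ on $(1,4)$ and $\chi=0$ elsewhere. For a small $\delta>0$ and $j\geq0$, let $\chi_j(r):=\delta2^j\chi(2^{-j}r)$. Given a sequence $\omega=(\omega_j)_{j\geq0}$ in $[0,1]$, set
$$\xi(r,\omega):=r+\sum_{j\geq0}\chi_j(r)\,\omega_j,\qquad r\geq0.$$
At most two terms of the sum are nonzero. Hence $|\partial_r\xi-1|\leq C\delta\leq1/2$ and $r\leq\xi\leq2r$ if $\delta$ is small. On $J_j:=[2^{j+1},2^{j+2}]$ only $\omega_j$ and $\omega_{j+1}$ appear, and $\max\{\chi_j,\chi_{j+1}\}\geq c\delta r$.

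Let $p\in C_c^\infty(0,1)$ be a probability density. Let $\overline m(r)$ be the mean of $m(\xi(r,\omega))$ when the $\omega_j$ are independent with density $p$. We claim that
\begin{equation}\label{mbar}
|\overline m^{(k)}(r)|\leq C_\delta\,r^{d-k}\qquad\text{for }r\geq2,\ k=1,2.
\end{equation}
Let $r\in J_j$, and suppose that $\chi_j(r)\geq c\delta r$; the other case is symmetric. Taking $z=\xi$ as a variable in place of $\omega_j$, we have near this $r$
$$\overline m(r)=\iint m(z)\,\frac1{\chi_j(r)}\,p\Big(\frac{z-r-\chi_{j+1}(r)\omega_{j+1}}{\chi_j(r)}\Big)\,p(\omega_{j+1})\,dz\,d\omega_{j+1}.$$
The kernel multiplying $m(z)$ is supported in $r\leq z\leq2r$. Its $k$-th derivative in $r$ is bounded by $C_\delta r^{-1-k}$, because $|\chi_i^{(k)}(r)|\leq Cr^{1-k}$. So \eqref{mbar} follows from \eqref{mgrowth} and $\nu\leq d$.

\step2 \emph{Discretisation.}
Let $n_j\geq2$ be integers to be chosen, and set $N_0:=1$, $N_{j+1}:=n_jN_j$. Let $\omega_j(\eta)$ be the $1/N_j$-periodic step function which, for $0\leq i<n_j$, equals the $(i+\frac12)/n_j$-quantile of $p$ on $[i/N_{j+1},(i+1)/N_{j+1})$. For $\eta\in(0,1)$ define
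$$X(r,\eta):=\xi\big(r,\omega(\eta)\big),\qquad\Psi(r,\eta):=\int_0^\eta m\big(X(r,\eta')\big)\,d\eta'.$$

On each interval $[i/N_j,(i+1)/N_j)$, the distribution of $(\omega_j,\omega_{j+1})$ is the product of two discrete measures, which converge weakly to $p$ as $n_j,n_{j+1}\to\infty$. The function $\partial_r^k[m(\xi)]$ is continuous on the compact set $J_j\times[0,1]^2$, and $N_j\geq n_{j-1}$. Therefore, for $j\geq1$,
$$|\partial_r^k\Psi(r,\eta)-\eta\,\overline m^{(k)}(r)|\leq1\quad\text{on }J_j\times(0,1),\quad k=1,2,$$
provided $n_{j-1},n_j,n_{j+1}$ exceed a threshold that depends on $j$. Each $n_j$ is subject to at most three such requirements, so they can all be met. For $r\leq4$ the derivatives $\partial_r^k\Psi$ are clearly bounded. Since $d\geq2$, we obtain from \eqref{mbar}
\begin{equation}\label{Psi}
|\partial_r^k\Psi(r,\eta)|\leq C_\delta(1+r)^{d-k}\qquad\text{for }r>0,\ k=1,2.
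\end{equation}

\step3 \emph{The domain.}
Let $Q$ be the set of points $(r,\eta,\zeta)\in(0,\infty)\times(0,1)\times(0,1)^{d-2}$ that lie on none of the cracks
$$\{r\geq2^j,\ N_{j+1}\eta\in\Z\},\qquad j\geq0.$$
It is open, since the cracks form a locally finite family. It is connected, since each of its points is joined to $\{r<1\}$ by a segment in the $r$-direction. On $Q$ the functions $X$ and $\Psi$ are smooth, and $X$ is locally independent of $\eta$. For $\kappa>0$ define
$$\Phi(r,\eta,\zeta):=\Big(r,\ \kappa(1+r)^{2-d}\,\partial_r\Psi(r,\eta),\ \delta(1+r)\zeta\Big).$$
The second component is strictly increasing in $\eta$, and the Jacobian equals $\kappa\delta^{d-2}m'(X)\,\partial_rX>0$. So $\Phi$ is a diffeomorphism of $Q$ onto a domain $\O$. We regard $X$ as a function on $\O$. In the coordinates $(X,\eta,\zeta)$,
\begin{equation}\label{dx}
dx=\kappa\delta^{d-2}\,dm\,d\eta\,d\zeta.
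\end{equation}
Because $X\leq2x_1$, we have $|\O\cap B_r|\leq Cm(2r)$, and \eqref{V} follows from \eqref{mgrowth}.

\step4 \emph{The diffusion matrix.}
Let $B:=\partial_r\Phi/\partial_rX$. Then $B\cdot\nabla$ is the derivative $\partial_X$ at fixed $(\eta,\zeta)$. By \eqref{Psi}, $|B-e_1|\leq C\delta+C_\delta\kappa$. Set
$$A:=B\otimes B+\sum_{i=2}^de_i\otimes e_i.$$
Choosing first $\delta$ and then $\kappa$ small, we get $|A-\Id|\leq\e$. Since $\nabla X=(\partial_rX)e_1$, we have $B\cdot\nabla X=1$ and $A\nabla X=B$.

Let $v(t,x):=h(t,X(x))$. Then $|\nabla v|_A=|\partial_Xh|$, so $v$ has finite energy by \eqref{dx}. For $\vp\in\H(\O)$ and $t>0$,
$$\int_\O\big(\vp\,\partial_tv+\nabla\vp\cdot A\nabla v\big)\,dx
=\kappa\delta^{d-2}\iint\Big(\int_0^\infty\big(\vp\,\partial_th+\partial_X\vp\,\partial_Xh\big)\,dm\Big)d\eta\,d\zeta.$$
For a.e.\ $(\eta,\zeta)$, the whole half-line $X>0$ avoids the cracks, and $\vp$ and $\partial_X\vp$ belong to $L^2(dm)$ on it. The inner integral then vanishes by \eqref{1D}.
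\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $\O$, $A$, $X$ from Lemma \ref{lem:embed} and $C_2$, $H$ from Lemma \ref{lem:decay}. Define
$$\overline u(t,x):=\frac{s_1}{8C_2}\exp\Big(-\int_t^\infty g(H(t'))\,dt'\Big)\,h(t,X(x)).$$
Then $0\leq\overline u\leq s_1H(t)\leq\min\{s_1,H(t)\}$. Hence $f(\overline u)=g(\overline u)\overline u\leq g(H(t))\overline u$, which shows that $\overline u$ is a supersolution. The solution with the nontrivial datum $\overline u(0,\cdot)$ stays below $\overline u$, so it tends to $0$ uniformly.
\end{proof}

\section{The whole space}

\begin{proof}[Proof of Corollary \ref{cor:KST}]
The implication $(i)\Rightarrow(ii)$ is trivial.

For small $s$, the hypothesis on $f$ gives
$$\tau(s)\leq C+\frac{s^{1+\alpha}}{f(s)}\int_s^\infty\sigma^{-1-\alpha}d\sigma\leq C\frac s{f(s)}.$$
So \eqref{KST} implies (C$_d$), and $(iii)\Rightarrow(i)$ follows from Theorem \ref{thm:main}.

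The implication $(ii)\Rightarrow(iii)$ is classical. Let $s_1$ and $g$ be as in the previous section, and let $H(t):=(1+t)^{-d/2}$. If \eqref{KST} fails, then $\int_0^\infty g(H)<\infty$. The function
$$s_1\exp\Big(-\int_t^\infty g(H)\Big)H(t)\,e^{-|x|^2/(4(1+t))}$$
is then a positive supersolution of \eqref{RD} that tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:ce}]
For $j\geq0$ let $a_j:=2^{-8^j}$ and $\gamma_j:=2^ja_j$. Both sequences are decreasing. Define a continuous nondecreasing function $g$ on $(0,1/2]$ by requiring that $g(1/2)=\gamma_0$ and that, for $j\geq1$,
$$g=\gamma_j\text{ on }[a_j,a_{j-1}/2],\qquad g\text{ is affine on }[a_{j-1}/2,a_{j-1}].$$
Set $f(s):=sg(s)$ on $(0,1/2]$ and $f(s):=(1-s)/2$ on $[1/2,1]$. This function satisfies \eqref{f}.

We have $\tau\geq c\,8^j/\gamma_j$ on $[a_j/4,\sqrt{a_j}]$ and $\tau\geq c/\gamma_j$ on $[\sqrt{a_j},a_{j-1}/4]$. These intervals cover a right neighbourhood of $0$. Hence
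$$\int_0^1\frac{ds}{s^2\tau(s)}\leq C+C\sum_{j\geq1}\big(4^{-j}+2^j\sqrt{a_j}\big)<+\infty,$$
that is, (C$_2$) fails.

Now let $A$ be bounded and uniformly elliptic in $\R^2$, and let $u$ be a nontrivial solution. Since $f\geq0$, Aronson's Gaussian lower bound \cite{Aronson} gives $u(t,\cdot)\geq c_0/t$ on $B_{\sqrt t}$ for $t\geq1$, with $c_0>0$ depending on $u$. For large $j$ set $t_j:=c_0/(2a_j)$ and
$$\psi_j(x):=2a_j\min\big\{1,\ (2-2|x|/\sqrt{t_j})_+\big\}\leq u(t_j,x).$$
Since $F(2a_j)\geq\gamma_ja_j^2$, we find
$$\E(\psi_j)\leq Ca_j^2-c\,t_j\gamma_ja_j^2=\big(C-\tfrac12c\,c_02^j\big)a_j^2,$$
which is negative for $j$ large. By Lemma \ref{lem:sub}, after a shift in time, $u$ lies above a solution that increases to a steady state $U\not\equiv0$.

Testing the equation for $U$ with $\zeta^2/(1+U)$ gives $\int\zeta^2|\nabla\log(1+U)|_A^2\leq4\int|\nabla\zeta|_A^2$. In the plane, the right-hand side tends to $0$ along a sequence of logarithmic cutoffs $\zeta\to1$. Thus $U$ is constant, hence equal to $1$. The convergence is locally uniform, as in the proof of Theorem \ref{thm:main}.
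\end{proof}

\end{document}
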